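# Model structures on pro-objects and 2-pro-objects without niceness or properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descotte lifted the Edwards–Hastings ("strict") model structure to 2-pro-objects under three niceness conditions. We determine exactly when the strict structure exists, for ordinary categories, 2-categories and ∞-categories. It does not always exist: it fails for the Joyal model structure and for its opposite. We then construct a model structure that agrees with the strict one whenever the latter exists. It exists for every small, every left proper, and every combinatorial model category.

## 1. Introduction

### 1.1 Known results

Following Henry [Hen], a *core cofibration* is a cofibration between cofibrant objects, and a *core fibration* is a fibration between fibrant objects. The niceness conditions on a model category $\mathcal C$ are:

- **N1.** Every cofibration is a cobase change of a core cofibration.
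- **N2.** Every fibration is a base change of a core fibration.
- **N3.** All objects are cofibrant, or all objects are fibrant.

Edwards and Hastings [EH] constructed the strict model structure on $\mathrm{Pro}(\mathcal C)$ assuming N1–N3 and functorial cylinders. Isaksen [Isa] constructed it for proper $\mathcal C$, and remarked that it "does not seem to exist" in general. (He also mentions a weakening of the Edwards–Hastings hypothesis, which I have not consulted.)

Barnea and Schlank [BS1] treat the more general weak fibration categories, assuming that essentially levelwise weak equivalences satisfy two-out-of-three. Sufficient conditions for this appear in [BS2, Bar], and the resulting homotopy theory is identified in [BHH]. Blom and Moerdijk [BM] avoid that assumption for suitable small subcategories of simplicial model categories in which all objects are cofibrant.

For 2-categories, the best result I know is Descotte's [D, Theorem 5.2.5]: if $\mathcal K$ is a closed 2-bmodel 2-category, then so is $2\text{-}\mathrm{Pro}(\mathcal K)$. Her proof assumes the 2-dimensional forms of N1–N3 [D, §4.1].

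### 1.2 Setting

"Category" means locally small ∞-category. This includes ordinary categories, and it will let us deduce the 2-categorical results. A *model category* is a category with finite limits and colimits and classes $W,\mathrm{Cof},\mathrm{Fib}$ such that $W$ satisfies two-out-of-three, and $(\mathrm{TCof},\mathrm{Fib})$ and $(\mathrm{Cof},\mathrm{TFib})$ are weak factorization systems. Here $\mathrm{TCof}=\mathrm{Cof}\cap W$ and $\mathrm{TFib}=\mathrm{Fib}\cap W$; compare [MG].

For a class $S$ of arrows of $\mathcal C$, let $\mathrm{Pro}(S)$ be the class of cofiltered limits in $\mathrm{Pro}(\mathcal C)$ of arrows in $S$. These are the "essentially levelwise" $S$-maps. Write $l(-)$ and $r(-)$ for left and right lifting classes **in $\mathrm{Pro}(\mathcal C)$**. Put
$$\mathsf F_s=r(\mathrm{Pro}(\mathrm{TCof})),\qquad \mathsf T_s=r(\mathrm{Pro}(\mathrm{Cof})),\qquad \mathsf W_s=\mathsf T_s\circ \mathrm{Pro}(\mathrm{TCof}).$$
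We say that *the strict structure exists* if $(\mathsf W_s,\mathrm{Pro}(\mathrm{Cof}),\mathsf F_s)$ is a model structure.

Let $L:\mathcal C\to\mathcal H=\mathcal C[W^{-1}]$ be the ∞-categorical localization. Let $\widehat W$ be the class of arrows inverted by the induced functor $L:\mathrm{Pro}(\mathcal C)\to\mathrm{Pro}(\mathcal H)$.

A *square* $f\to g$ is a morphism in the arrow category. A square in $\mathcal C$ is **null** if its image in $\mathcal H$ has a diagonal filler. A **null tower** is a sequence $\cdots\to f_1\to f_0$ of null squares.

The **length** of a fibration is the least $n$ for which it is a retract of a composite of $n$ maps, each a trivial fibration or a base change of a core fibration. The length is $\infty$ if there is no such $n$. The length of a cofibration is defined dually.

We also use the following condition.

> **(L)** For every null tower $(i_n)$ of cofibrations and every square $i_0\to p$ to a core fibration, some composite $i_n\to p$ has a filler.

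By Lemma 10, (L) holds if the cofibrations have bounded length. In particular it holds if $\mathcal C$ is left proper or satisfies N1.

### 1.3 New results

**Theorem A (exact criterion).** For any model category $\mathcal C$, the following are equivalent.

1. The strict structure exists.
2. Some model structure on $\mathrm{Pro}(\mathcal C)$ has $\mathrm{Pro}(W)$ among its weak equivalences, $\mathrm{Pro}(\mathrm{Cof})$ among its cofibrations, and $\mathrm{Fib}$ among its fibrations.
3. In every null tower of cofibrations, some $i_n\to i_0$ factors through a weak equivalence.
4. Condition (L) holds and every fibration has finite length.

In that case $\mathsf W_s=\widehat W$. These conditions follow from:

5. The lengths of cofibrations and of fibrations are bounded.

If $\mathcal C$ is pointed and has countable products, they are equivalent to (5).

In particular, the strict structure exists if $\mathcal C$ is left proper or satisfies N1, and is also right proper or satisfies N2. This contains the existence theorems of [EH] and [Isa], and shows that N3 is unnecessary. For left proper $\mathcal C$, the strict structure exists **if and only if** every fibration has finite length.

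**Theorem B (counterexamples).** The strict structure does not exist when $\mathcal C$ is the Joyal model category of simplicial sets, or its opposite.

The first example is left proper and satisfies N1 and N3. The second is right proper and satisfies N2 and N3. So neither N1 nor N2 can simply be dropped from the theorems of Edwards–Hastings and Descotte. Nor can either half of properness be dropped from Isaksen's.

**Theorem C (existence).** Let $\mathcal C$ be a model category satisfying at least one of the following.

- (a) Condition (L) holds; for example, $\mathcal C$ is left proper.
- (b) $\mathcal C$ is essentially small.
- (c) $\mathcal C$ is presentable and has accessible functorial factorizations; for example, $\mathcal C$ is a combinatorial model category [Dug, §7].

Let $F_0$ consist of the core fibrations and the trivial fibrations of $\mathcal C$. Then $\mathrm{Pro}(\mathcal C)$ has a model structure with weak equivalences $\widehat W$ and fibrations $r(l(F_0))$. Moreover:

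- $\widehat W$ is the smallest class that contains $\mathrm{Pro}(W)$ and satisfies two-out-of-three.
- Every levelwise core cofibration is a cofibration. In case (a), the cofibrations are exactly $\mathrm{Pro}(\mathrm{Cof})$.
- This structure equals the strict one whenever the latter exists.

**Theorem D (2-categories).** Let $\mathcal K$ be a locally small closed 2-bmodel 2-category, and let $\mathcal C$ be obtained by discarding its non-invertible 2-cells. Descotte's classes make $2\text{-}\mathrm{Pro}(\mathcal K)$ a closed 2-bmodel 2-category if and only if $\mathcal C$ satisfies conditions (1)–(4) of Theorem A. The classes of Theorem C do so whenever $\mathcal C$ satisfies (a), (b) or (c). In particular they do so for every small $\mathcal K$, with no niceness condition.

I do not know whether Theorem C holds for every large $\mathcal C$. Case (b) applies to any $\mathcal C$ after enlarging the universe, at the price of allowing larger index categories. Theorem D concerns the axioms of [D], not the stronger axioms of [DDS].

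The proofs use Chorny's form of the small object argument [Cho]. Section 5 adapts the method of Smith's recognition theorem [Bek] and is related to Henry's saturation constructions [Hen].

## 2. Preliminaries

A square $f\to g$ *has a filler* if it lies in the image of
$$\pi_0\mathrm{Map}(\operatorname{cod}f,\operatorname{dom}g)\to\pi_0\mathrm{Map}(f,g).$$
Equivalently, it factors through an invertible arrow, which may be taken to be $\mathrm{id}_{\operatorname{dom}g}$. Thus a composite of squares has a filler, or is null, as soon as one factor has that property. A square factoring through a weak equivalence is null. Composing with a square whose two components are weak equivalences does not affect whether a square is null.

We often use the following reformulation of lifting.

> **(F)** If $f=vu$, a square $f\to g$ factors through the evident square $f\to v$ if and only if $u\to f\to g$ has a filler. Dually, if $g=vu$, it factors through $u\to g$ if and only if $f\to g\to v$ has a filler.

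We use these standard facts [HTT, §§5.3.1, 5.3.5]. They extend to large categories by passing to small full subcategories.

- $\mathrm{Ar}(\mathrm{Pro}\,\mathcal C)\simeq\mathrm{Pro}(\mathrm{Ar}\,\mathcal C)$. So every arrow has the form $f=\lim f_t$, indexed by a directed poset, with $f_t$ in $\mathcal C$.
- Arrows $g$ of $\mathcal C$ are *cocompact*: $\mathrm{Map}(\lim f_t,g)\simeq\operatorname{colim}\mathrm{Map}(f_t,g)$. In particular, if $f\to f_s\to g$ factors through an arrow $h$ of $\mathcal C$, then so does $f_t\to g$ for some $t\ge s$.
- If $\mathcal C$ has finite limits and colimits, then $\mathrm{Pro}(\mathcal C)$ has small limits and finite colimits. The inclusion of $\mathcal C$ preserves the finite ones.

Index categories are always small. If necessary, $\mathrm{Pro}(\mathcal H)$ is formed in a larger universe, still with small index categories. Limits of towers are taken in the pro-category.

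**Lemma 1.** Let $S$ be a class of arrows in a category $\mathcal D$. An arrow $f$ of $\mathrm{Pro}(\mathcal D)$ lies in $\mathrm{Pro}(S)$ if and only if every square from $f$ to an arrow of $\mathcal D$ factors through a member of $S$. Hence $\mathrm{Pro}(S)$ is closed under retracts and cofiltered limits.

*Proof.* Necessity is cocompactness. Conversely, write $f=\lim f_t$ and choose factorizations $f\to s_t\to f_t$ with $s_t\in S$. Let $\mathcal E\subset\mathrm{Ar}\,\mathcal D$ be the small full subcategory on all the $f_t$ and $s_t$.

Then $f$ is the limit of the canonical diagram on the cofiltered category $\mathcal E_{f/}$. Every object of $\mathcal E_{f/}$ receives a map from some $f\to s_t$. So these objects span a cofiltered coinitial full subcategory, and $f\in\mathrm{Pro}(S)$. ∎

**Lemma 2.** An arrow $f=\lim f_t$ lies in $\widehat W$ if and only if for every $s$ there is $t\ge s$ with $f_t\to f_s$ null.

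Consequently, limits of null towers lie in $\widehat W$. If $f\in\mathrm{Pro}(S)\cap\widehat W$, every square from $f$ to an arrow $g$ of $\mathcal C$ factors as
$$f\to\lim w_n\to w_0\to g$$
for some null tower $(w_n)$ in $S$.

*Proof.* If $Lf$ is invertible, then $Lf\to Lf_s$ has a filler. By cocompactness, so does some $Lf_t\to Lf_s$. Conversely, the stated condition and Lemma 1 show that $Lf$ is a limit of invertible arrows.

For the last assertion, take all $f_t$ in $S$, factor the square through some $f_{t_0}$, and choose $t_0\le t_1\le\cdots$ with null transitions. ∎

The next lemma uses only the two weak factorization systems, not two-out-of-three.

**Lemma 3.** If both components of a square $f\to f'$ are trivial cofibrations, then every square from $f$ to a core fibration factors through it. Every $f$ admits such a square $f\to Rf$ with $Rf$ a core fibration.

Dually, there is a square $Qf\to f$ with $Qf$ a core cofibration and both components trivial fibrations. Every square from a core cofibration to $f$ factors through it.

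*Proof.* Write $f:X\to Y$ and $f':X'\to Y'$. Given a square from $f$ to a core fibration $E\to B$, extend $Y\to B$ over $Y'$, using that $B$ is fibrant. Then lift $X\to X'$ against $E\to B$ and apply (F).

To construct $Rf$, choose a trivial cofibration $Y\to Y'$ with $Y'$ fibrant. Factor $X\to Y'$ as a trivial cofibration followed by a fibration $Rf$. ∎

We need one theorem about localization [Cis, Corollary 7.6.13]. If $Y$ is a fibrant object in an ∞-category with weak equivalences and fibrations, in particular in a model category, then the canonical functor $\mathcal C_{/Y}[W^{-1}]\to\mathcal H_{/LY}$ is an equivalence.

**Lemma 4.** A null square from a core cofibration $A\to B$ to a core fibration $E\to Y$ has a filler.

*Proof.* In the model category $\mathcal D=(\mathcal C_{/Y})_{A/}$, the object $B$ is cofibrant and $E$ is fibrant. A filler is a map $B\to E$ in $\mathcal D$. The quoted theorem and its dual give
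$$\mathcal D[W^{-1}]\simeq(\mathcal H_{/LY})_{LA/}.$$
So there is a map $B\to E$ in $\mathcal D[W^{-1}]$.

For each $Z\in\mathcal D$ choose a trivial fibration $Z^c\to Z$ with $Z^c$ cofibrant. Call $Z$ *good* if $Z^c$ admits a map to $E$. A map $Z\to Z'$ lifts to $Z^c\to Z'^c$, so $Z$ is good if $Z'$ is.

The converse holds when $Z\to Z'$ is a weak equivalence. Indeed, factor the lift as a trivial cofibration $Z^c\to T$ followed by a trivial fibration $T\to Z'^c$. A map $Z^c\to E$ extends to $T$, and $T\to Z'^c$ has a section.

Sending good objects to $0$ and the others to $1$ therefore defines a functor $\mathcal D[W^{-1}]\to\{0<1\}$. Since $E$ is good, so is $B$. Finally, $B^c\to B$ has a section, so $B$ maps to $E$ in $\mathcal D$. ∎

## 3. Factorizations and weak equivalences

A class $J$ of arrows of $\mathrm{Pro}(\mathcal C)$ *has solution sets* if each arrow $f$ admits a set of squares $f\to j_\alpha$, with $j_\alpha\in J$, such that every square from $f$ to a member of $J$ factors through one of them.

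**Lemma 5** (after [Cho]). Suppose $J$ has solution sets, and the targets of its members are $\kappa$-cocompact for a fixed infinite regular cardinal $\kappa$. Then $(l(J),rl(J))$ is a weak factorization system.

*Proof.* Given $f:X\to Y$, we construct a tower $(Z_\beta)_{\beta\le\kappa}$ and compatible maps $f_\beta:X\to Z_\beta$. Start with $f_0=f$, and take limits at limit ordinals.

Given $f_\beta$, choose a solution set $f_\beta\to j_\alpha$. Let $Z_{\beta+1}\to Z_\beta$ be the resulting base change of $\prod_\alpha j_\alpha$, and let $f_{\beta+1}$ be the induced map. Every composite $f_{\beta+1}\to f_\beta\to j_\alpha$ has a filler.

A square $f_\kappa\to j$ with $j\in J$ factors through some $f_\beta$ with $\beta<\kappa$, because the target of $j$ is $\kappa$-cocompact. It therefore has a filler, and $f_\kappa\in l(J)$. The map $Z_\kappa\to Y$ lies in $rl(J)$, since right lifting classes are closed under products, base change and limits of such towers. ∎

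From now on put
$$\mathsf A=l(F_0),\qquad \mathsf F=r(\mathsf A).$$

**Lemma 6.**

1. $\mathrm{Pro}(\mathrm{Cof})=l(\mathrm{TFib})$ and $\mathrm{Pro}(\mathrm{TCof})=l(\mathrm{Fib})$.
2. $(\mathrm{Pro}(\mathrm{Cof}),\mathsf T_s)$, $(\mathrm{Pro}(\mathrm{TCof}),\mathsf F_s)$ and $(\mathsf A,\mathsf F)$ are weak factorization systems.
3. Let $J$ be $\mathrm{TFib}$, $\mathrm{Fib}$ or $F_0$. If $S\supset J$ is a class of arrows of $\mathcal C$ closed under composition and base change, then $rl(J)\subset\mathrm{Pro}(S)$.

In particular, $\mathsf T_s\subset\mathrm{Pro}(\mathrm{TFib})\subset\widehat W$ and $\mathsf F_s\subset\mathrm{Pro}(\mathrm{Fib})$.

*Proof.* (1) Lemma 1 gives $\mathrm{Pro}(\mathrm{Cof})\subset l(\mathrm{TFib})$. Conversely, let $f\in l(\mathrm{TFib})$, and let $f\to g$ be a square with $g$ in $\mathcal C$. Write $g=qi$ with $i\in\mathrm{Cof}$ and $q\in\mathrm{TFib}$. By (F), the square factors through $i$, so Lemma 1 applies. The other equality is proved in the same way.

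(2) Apply Lemma 5 with $\kappa=\omega$. Let $f=\lim f_t$. For $J=\mathrm{TFib}$ or $\mathrm{Fib}$, use the corresponding factorization $f_t=p_ti_t$ with $p_t\in J$. By (F), the squares $f\to p_t$ form a solution set. For the core fibrations, the squares $f\to Rf_t$ form one by Lemma 3.

(3) By the retract argument and Lemma 1, it suffices to treat the maps $Z_n\to Z_0$, for finite $n$, in the proof of Lemma 5. Suppose inductively that $Z_n\to Z_0$ is $\lim(U_t\to V_t)$, with each $U_t\to V_t$ in $S$.

Let $E\to B$ be a finite product of members of $J$; it lies in $S$. Any map $Z_n\to B$ factors through some $U_s$, and then
$$(Z_n\times_BE\to Z_0)=\lim_{t\ge s}(U_t\times_BE\to V_t)\in\mathrm{Pro}(S).$$
The map $Z_{n+1}\to Z_0$ is a cofiltered limit of such maps, indexed by the finite subsets of the solution set. So it lies in $\mathrm{Pro}(S)$. ∎

The adjective *strict* will refer to the first two factorization systems in Lemma 6(2). Lemma 3 applies to them whether or not the strict model structure exists.

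**Lemma 7.** We have
$$\mathrm{Pro}(\mathrm{TCof})\subset\mathsf A\subset\mathrm{Pro}(\mathrm{Cof})\cap\widehat W.\tag{$*$}$$
Every strict core cofibration in $\widehat W$ lies in $\mathsf A$.

*Proof.* By Lemma 6(1), the only part of $(*)$ left to prove is $\mathsf A\subset\widehat W$. Let $f=\lim f_t\in\mathsf A$. Each square $f\to f_s\to Rf_s$ has a filler, and so does $f_t\to Rf_s$ for some $t\ge s$. Thus $f_t\to f_s$ is null, and $f\in\widehat W$ by Lemma 2.

Now let $i\in\widehat W$ be a strict core cofibration. For $g$ in $\mathcal C$, the components of $Qg\to g$ lie in $\mathsf T_s$. So every square $i\to g$ factors through $Qg$, by Lemma 3. By Lemma 1, $i$ is a cofiltered limit of core cofibrations of $\mathcal C$. By Lemmas 2 and 4, it lifts against core fibrations of $\mathcal C$. It also lifts against $\mathrm{TFib}$, so $i\in\mathsf A$. ∎

**Proposition 8.** Every class $V$ that satisfies two-out-of-three and contains $\mathrm{Pro}(\mathrm{TCof})\cup\mathsf T_s$ contains $\widehat W$. Hence $\widehat W$ is the two-out-of-three closure of $\mathrm{Pro}(W)$.

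*Proof.* Let $f:X\to Y$ lie in $\widehat W$. Passing to the strict replacement $QRf$ changes membership in neither $V$ nor $\widehat W$. So we may assume that $f$ is a strict core cofibration and $Y$ is strictly fibrant. By Lemma 7, $f\in\mathsf A$.

Every map $Y\to B$ with $B\in\mathcal C$ factors through a fibrant object of $\mathcal C$. Indeed, since $\mathsf F_s\subset\mathrm{Pro}(\mathrm{Fib})$, the square $(Y\to *)\to(B\to *)$ factors through a fibration $U\to U'$ of $\mathcal C$. Its fibre over the resulting point $*\to U'$ is the required object.

It follows by base change that every square from $f$ to a fibration of $\mathcal C$ factors through a core fibration. Thus $f\in l(\mathrm{Fib})=\mathrm{Pro}(\mathrm{TCof})\subset V$.

For the last assertion, note that $\widehat W$ satisfies two-out-of-three, and that $\mathrm{Pro}(\mathrm{TCof})\cup\mathsf T_s\subset\mathrm{Pro}(W)\subset\widehat W$. ∎

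**Lemma 9.** Let $(\mathsf K,\mathsf T)$ and $(\mathsf K\cap\widehat W,\mathsf G)$ be weak factorization systems, with $\mathsf T\subset\widehat W$. Then $(\widehat W,\mathsf K,\mathsf G)$ is a model structure with trivial fibrations $\mathsf T$.

*Proof.* Clearly $\mathsf T\subset\mathsf G\cap\widehat W$. If $p\in\mathsf G\cap\widehat W$, write $p=qk$ with $k\in\mathsf K$ and $q\in\mathsf T$. Then $k\in\widehat W$, so $k$ lifts against $p$. Hence $p$ is a retract of $q$. ∎

## 4. Proof of Theorem A

**Lemma 10.** If $\mathcal C$ satisfies N1 or is left proper, its cofibrations have length at most $2$. The dual statement holds for fibrations. If the cofibrations have bounded length, then (L) holds.

*Proof.* N1 gives length at most $1$. Suppose $\mathcal C$ is left proper, and let $i:A\to B$ be a cofibration. Write $Qi:A'\to B'$ and put $P=A\sqcup_{A'}B'$. Then $B'\to P$ is a weak equivalence, and hence so is $P\to B$. Factor the latter as a trivial cofibration $P\to P'$ followed by a trivial fibration. The retract argument makes $i$ a retract of $A\to P\to P'$.

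For the last assertion we prove the following claim by induction on $n$.

> If $i$ is a cofibration of length at most $n$, and $p_n\to\cdots\to p_0$ are null squares between core fibrations, then every composite $i\to p_n\to p_0$ has a filler.

For $n=0$, the arrow $i$ is invertible. The conclusion passes to retracts of $i$. So for $n>0$ we may assume $i=vu$, where $v$ has length at most $n-1$, and $u$ is a trivial cofibration or a cobase change of a core cofibration.

The null square $u\to i\to p_n\to p_{n-1}$ has a filler. This is clear in the first case. In the second it follows from Lemma 4 and the universal property of the pushout. By (F), $i\to p_{n-1}$ factors through $v$, and the induction hypothesis proves the claim.

Now let $n\ge1$ bound the lengths of cofibrations, and take $(i_k)$ and $i_0\to p$ as in (L). Put $p_0=p$ and $p_k=Ri_k$ for $k\ge1$. Lemma 3 gives compatible squares $p_k\to p_{k-1}$, and these are null. The claim gives a filler of $i_n\to p$. ∎

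Let **(E)** be the statement that both inclusions in $(*)$ are equalities. We show that each of (1)–(4) is equivalent to (E).

**(1) ⇒ (2).** We have $\mathsf W_s\subset\widehat W$, and Proposition 8 gives equality. So the strict structure has the properties in (2).

**(2) ⇒ (E).** By Proposition 8, the weak equivalences of such a structure contain $\widehat W$. Hence
$$\mathrm{Pro}(\mathrm{Cof})\cap\widehat W\subset l(\mathrm{Fib})=\mathrm{Pro}(\mathrm{TCof}).$$

**(E) ⇒ (1).** Apply Lemma 9 to the two strict factorization systems. In the resulting model structure every weak equivalence is a trivial cofibration followed by a trivial fibration, so $\widehat W=\mathsf W_s$.

**(E) ⇒ (3).** The limit of a null tower $(i_n)$ of cofibrations lies in $\mathrm{Pro}(\mathrm{TCof})$. Its projection to $i_0$ therefore factors through a trivial cofibration. By cocompactness, so does some $i_n\to i_0$.

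**(3) ⇒ (E).** Let $i\in\mathrm{Pro}(\mathrm{Cof})\cap\widehat W$ and $p\in\mathrm{Fib}$. By Lemma 2 and (3), any square $i\to p$ factors as $i\to i_n\to w\to p$, with $i_n\in\mathrm{Cof}$ and $w\in W$. Write $w=qj$ with $j\in\mathrm{TCof}$ and $q\in\mathrm{TFib}$. By (F), $i_n\to w$ factors through $j$, which lifts against $p$. Thus $i\in l(\mathrm{Fib})$.

**(E) ⇔ (4).** By Lemma 2 and cocompactness, (L) says exactly that the second inclusion in $(*)$ is an equality.

The first inclusion is an equality if and only if $\mathrm{Fib}\subset\mathsf F$. Fibrations of finite length lie in $\mathsf F$, by the closure properties of a right lifting class.

Conversely, let $S$ be the class of finite composites of base changes, in $\mathcal C$, of members of $F_0$. Lemma 6(3) gives $\mathsf F\subset\mathrm{Pro}(S)$. If $p\in\mathrm{Fib}\cap\mathsf F$, the identity square of $p$ therefore factors through a member of $S$. So $p$ has finite length.

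**(5) ⇒ (4).** This follows from Lemma 10.

**(1) ⇒ (5), when $\mathcal C$ is pointed and has countable products.** In a pointed category, each factor of a product is a retract of it. All products in this argument are formed in $\mathcal C$.

*Step 1: the lengths of fibrations are bounded by some $m\ge1$.* Otherwise a countable product of fibrations of unbounded lengths would have infinite length, contradicting (4).

*Step 2: for some $n\ge1$, every composite of $n$ null squares between core fibrations factors through a trivial fibration.* Otherwise choose a counterexample $p^n_n\to\cdots\to p^n_0$ for each $n\ge1$. Set $p^n_k=\mathrm{id}_0$ for $k>n$, and put $p_k=\prod_np^n_k$.

By Lemma 4, each square $Qp_{k+1}\to p^n_k$ has a filler. So $Qp_{k+1}\to p_k$ has one, and $(p_k)$ is a null tower. Its limit lies in $\widehat W=\mathsf W_s$. It thus has the form $qj$, with $j\in\mathrm{Pro}(\mathrm{TCof})$ and $q\in\mathrm{Pro}(\mathrm{TFib})$.

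By (F), the projection to $p_0$ factors through $q$, and hence through a trivial fibration of $\mathcal C$. By cocompactness, so does some $p_n\to p_0$ with $n\ge1$. Then so does its retract $p^n_n\to p^n_0$, a contradiction.

*Step 3: if $h_0\to\cdots\to h_{nm}$ are null squares between cofibrations and $p$ is a fibration, then every composite $h_0\to h_{nm}\to p$ has a filler.* Using the replacements $R$ as in Lemma 10, Step 2 shows that $n$ null squares suffice when $p$ is a core fibration. They therefore suffice for a base change of a core fibration. They clearly suffice for a trivial fibration.

In general, pass to retracts and write $p=vu$, with $v$ of one of these two kinds and $u$ of length at most $m-1$. The square $h_{n(m-1)}\to p\to v$ has a filler. By (F), $h_{n(m-1)}\to p$ factors through $u$. Conclude by induction on $m$.

*Step 4: every cofibration $i:A\to B$ has length at most $2nm$.* We construct arrows $g_k:A_k\to B$, starting with $g_0=i$. Write $Qg_k:U\to V$. Factor $A_k\sqcup_UV\to B$ as a trivial cofibration followed by a fibration $g_{k+1}:A_{k+1}\to B$.

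The cofibration $A\to A_k$ has length at most $2k$. The square $g_k\to g_{k+1}$ is null, because $Qg_k\to g_{k+1}$ has a filler.

Factor $g_k=q_kh_k$ with $h_k\in\mathrm{Cof}$ and $q_k\in\mathrm{TFib}$, taking $h_0=i$. By (F) there are compatible squares $h_k\to h_{k+1}$, and they are null. By Step 3, $i\to g_{nm}$ has a filler. Hence $i$ is a retract of $A\to A_{nm}$. ∎

## 5. Proof of Theorem C

The description of $\widehat W$ is Proposition 8. If the strict structure exists, then (E) gives $\mathsf F=\mathsf F_s$ and $\widehat W=\mathsf W_s$, so the two structures agree.

In case (a), we saw in §4 that $\mathsf A=\mathrm{Pro}(\mathrm{Cof})\cap\widehat W$. Apply Lemma 9 to $(\mathrm{Pro}(\mathrm{Cof}),\mathsf T_s)$ and $(\mathsf A,\mathsf F)$.

In cases (b) and (c) we construct a smaller class of cofibrations. Let $\mathsf U$ be the class of maps with the right lifting property against all strict core cofibrations.

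**Step 1: $\mathsf F\cap\widehat W=\mathsf F\cap\mathsf U$.** In particular, $\mathsf F\cap\widehat W$ is a right lifting class.

Let $Qp\to p$ be the strict replacement of an arrow $p$. The functor $L$ sends this square to an isomorphism.

If $p\in\mathsf U$, the square has a filler. So $Lp$ is a retract of an invertible arrow, and $p\in\widehat W$.

If $p\in\mathsf F\cap\widehat W$, then $Qp\in\mathsf A$ by Lemma 7, so $Qp\to p$ has a filler. Every square from a strict core cofibration to $p$ factors through this one. Hence $p\in\mathsf U$.

**Step 2: fibrant towers.** Call a tower of arrows $(p_n:E_n\to B_n)$ in $\mathcal C$ *fibrant* if all the maps
$$B_n\to B_{n-1},\qquad E_n\to E_{n-1}\times_{B_{n-1}}B_n$$
are fibrations, where $E_{-1}=B_{-1}=*$. By induction these are core fibrations.

The limit $E\to B$ of a fibrant tower lies in $\mathsf F$. Indeed, it is the projection from the limit of the tower $(E_n\times_{B_n}B)_{n\ge-1}$, whose maps are base changes of core fibrations. Likewise $B\to *$ lies in $\mathsf F$. Since $\mathsf F\subset\mathsf F_s$, the limit is a strict core fibration.

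Every tower $(w_n:X_n\to Y_n)$ maps to a fibrant tower by componentwise trivial cofibrations. To construct it, inductively factor $Y_n\to B_{n-1}$, and then $X_n\to E_{n-1}\times_{B_{n-1}}B_n$, as a trivial cofibration followed by a fibration. If $(w_n)$ is null, so is the new tower.

Let $J_1$ be the class of limits of fibrant null towers. Then $J_1\subset\mathsf F\cap\widehat W$. By the construction just given and Lemma 3:

> **(†)** For each limit $w$ of a null tower there is a square $w\to j$, with $j\in J_1$, through which every square from $w$ to a strict core fibration factors.

**Step 3: $J_1$ has solution sets.** By (†), it suffices to show that the class of limits of null towers has solution sets. In case (b) this class is essentially a set, and the assertion is clear.

In case (c), choose $Q$ and $R$ to be accessible functors, with natural squares $Qf\to f\to Rf$. By Lemma 4, a tower $(w_n)$ is null if and only if all the squares $Qw_{n+1}\to Rw_n$ have fillers.

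Let $\mathcal T$ be the category of towers of arrows of $\mathcal C$. A square with a chosen filler is a functor $\Delta^3\to\mathcal C$. So towers with chosen fillers form the category
$$\mathcal N=\mathcal T\times_{\mathrm{Fun}(\Delta^1\times\Delta^1,\mathcal C)^{\mathbb N}}\mathrm{Fun}(\Delta^3,\mathcal C)^{\mathbb N}.$$
Accessible categories are stable under functor categories, undercategories, and pullbacks along accessible functors [HTT, §§5.4.4–5.4.6]. Hence $\mathcal T_{x/}\times_{\mathcal T}\mathcal N$ is accessible for every tower $x$.

An accessible category has a set of objects such that every object receives a map from one of them. So there is a set of maps from $x$ to null towers through which all such maps factor.

Finally, let $f=\lim_{t\in T}f_t$. By cocompactness and induction on $n$, every square $f\to\lim w_n$ is induced by a map of towers $(f_{t_n})\to(w_n)$, for some sequence $t_0\le t_1\le\cdots$ in $T$. There is only a set of such sequences. The union of the corresponding solution sets is a solution set for $f$.

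**Step 4: the model structure.** Put $J=J_1\cup\mathrm{TFib}$. This class has solution sets. Its targets are countable limits of objects of $\mathcal C$, so they are $\aleph_1$-cocompact. Lemma 5 gives a weak factorization system
$$(\mathsf K,\mathsf T)=(l(J),rl(J)).$$
Since $J\subset\mathsf F\cap\widehat W$, Step 1 gives $\mathsf T\subset\mathsf F\cap\widehat W$. It also shows that $\mathsf K$ contains all strict core cofibrations, and hence all levelwise core cofibrations.

We have $\mathsf A\subset\mathsf K\cap\widehat W$, by $J\subset\mathsf F$ and $(*)$. Conversely, let $i\in\mathsf K\cap\widehat W$. It lifts against $\mathrm{TFib}\subset J$. By Lemma 2 and (†), every square from $i$ to a core fibration of $\mathcal C$ factors through a member of $J_1$, and so has a filler. Thus $i\in\mathsf A$.

By Lemma 9, $(\widehat W,\mathsf K,\mathsf F)$ is a model structure. ∎

## 6. Proof of Theorem B

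We use standard facts about the Joyal structure [HTT, §§1.2.5, 2.2.5]. Its cofibrations are the monomorphisms, and its fibrant objects are the quasi-categories. Its weak equivalences induce equivalences of fundamental categories $\tau_1$, and they include the homotopy equivalences of Kan complexes.

For $n\in\mathbb Z$, let $Y_n$ be the 2-dimensional simplicial set with:

- one vertex $*$;
- nondegenerate edges $a_k,b_k$ for each $k\ge n$;
- two nondegenerate triangles for each $k\ge n$, expressing the relations
$$b_ka_k=1,\qquad a_ka_{k+1}=a_k.$$

Here $1$ is the degenerate edge. We have $Y_{n+1}\subset Y_n$ and $\bigcap_nY_n=*$. Let $i_n:*\to Y_n$ be the inclusion of the vertex.

**The fundamental category.** For $k\ge n$, the relations give
$$a_{k+1}=b_ka_ka_{k+1}=b_ka_k=1,$$
and then $b_{k+1}=1$. So $\tau_1Y_n$ is the bicyclic monoid $\langle a_n,b_n\mid b_na_n=1\rangle$. Its elements have unique normal forms $a_n^rb_n^s$, and its only unit is $1$.

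Both triangles of index $n$ have $a_n$ as an edge. Hence $Y_{n+1}$ consists exactly of the simplices of $Y_n$ all of whose edges represent $1$.

**The homotopy type.** The 2-cells of $|Y_n|$ are attached along conjugates of $b_ka_k$ and $a_{k+1}$, for $k\ge n$. Together with $a_n$, the elements $b_ka_k$ and $a_{k+1}$ form a free basis of the fundamental group of the 1-skeleton. Therefore $|Y_n|\simeq S^1$.

**Claim 1. The square $i_{n+1}\to i_n$ is null.**

Choose a Joyal equivalence $Y_n\to Z$ to a quasi-category, and let $K\subset Z$ be its maximal Kan complex. All edges of $Y_{n+1}$ become invertible in $Z$, so $Y_{n+1}$ maps into $K$.

The group $\pi_1(K,*)$ is the group of units of $\tau_1Y_n$, which is trivial. Since $|Y_{n+1}|\simeq S^1$, the pointed map $Y_{n+1}\to K$ is nullhomotopic. It therefore lifts to the based path space $PK$, which is a contractible Kan complex.

Thus $i_{n+1}\to i_n\to(*\to Z)$ factors through the Joyal equivalence $*\to PK$. Both components of $i_n\to(*\to Z)$ are weak equivalences, so the claim follows.

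**Claim 2. If $w:A\to B$ is a Joyal equivalence, then in any square $w\to i_n$ the map $v:B\to Y_n$ is constant.**

Suppose $v(B)\subset Y_k$. Since $\tau_1w$ is an equivalence, every morphism of $\tau_1B$ is a composite of isomorphisms and a morphism coming from $A$. The functor $\tau_1B\to\tau_1Y_k$ sends isomorphisms to $1$, since $1$ is the only unit. It also sends morphisms coming from $A$ to $1$, since $vw$ is constant.

Hence $v(B)\subset Y_{k+1}$. By induction, $v(B)\subset\bigcap_kY_k=*$.

**Conclusion.** By Claim 2, no square $i_m\to i_n$ given by an inclusion $Y_m\subset Y_n$ factors through a weak equivalence. The null tower of cofibrations $\cdots\to i_1\to i_0$ therefore violates condition (3) of Theorem A.

Claim 2 also shows that each $i_n$ is a Joyal fibration. So $i_0\to i_{-1}\to i_{-2}\to\cdots$ is a null tower of cofibrations in the opposite model category. It violates condition (3) there. ∎

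By Theorem C(a), pro-simplicial sets nevertheless have a model structure with the essentially levelwise monomorphisms as cofibrations. Its weak equivalences are the two-out-of-three closure of the essentially levelwise Joyal equivalences.

## 7. Proof of Theorem D

For a 2-category $\mathcal M$, let $\mathcal M^\circ$ be the (2,1)-category obtained by discarding its non-invertible 2-cells, regarded as an ∞-category. Thus $\mathcal C=\mathcal K^\circ$. None of the results quoted from [D] below uses the niceness conditions.

**The axioms.** Apart from the existence of finite weighted bilimits and bicolimits, the axioms of [D, Definition 4.1.3] involve only invertible 2-cells. The fillers of [D, Definition 4.1.1] are exactly our fillers in $\mathcal M^\circ$.

By [D, Lemma 4.1.8], these axioms give two-out-of-three and our two weak factorization systems. The converse is immediate. Bi-pullbacks and bi-terminal objects are limits in $\mathcal M^\circ$, and dually.

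So, if $\mathcal M$ has finite weighted bilimits and bicolimits, closed 2-bmodel structures on $\mathcal M$ are the same as model structures on $\mathcal M^\circ$. This applies to $\mathcal K$. It also applies to $2\text{-}\mathrm{Pro}(\mathcal K)$, which has these bilimits and bicolimits by [D, Proposition 5.2.2 and Remark 2.1.5].

**The pro-objects.** Let $\mathcal E$ be the 2-category of pseudofunctors $\mathcal K\to\mathrm{Cat}$, pseudonatural transformations and modifications. By [D, §2.1], $2\text{-}\mathrm{Pro}(\mathcal K)^{\mathrm{op}}$ is biequivalent to the full sub-2-category of $\mathcal E$ on the small 2-filtered pseudocolimits of representables. By reindexing [D, Corollary 3.1.3] and strictification [D, §1.4], these are, up to equivalence, exactly the bicolimits of pseudofunctorial diagrams of representables over directed posets.

Bicolimits in $\mathcal E$ are computed pointwise. By the Yoneda lemma, $\mathrm{Map}_{\mathcal E^\circ}(\mathcal K(c,-),G)$ is the maximal subgroupoid of $G(c)$. Taking maximal subgroupoids commutes with filtered bicolimits. So representables are compact in $\mathcal E^\circ$.

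A fully faithful functor with compact values extends fully faithfully to the ind-completion [HTT, Proposition 5.3.5.11]. Applied to $\mathcal C^{\mathrm{op}}\to\mathcal E^\circ$, this gives
$$\mathrm{Pro}(\mathcal C)\simeq 2\text{-}\mathrm{Pro}(\mathcal K)^\circ.$$

**The classes.** Descotte's cofibrations and trivial cofibrations [D, Definition 5.2.3] are the retracts of levelwise ones indexed by cofinite directed posets with a least element. Every directed poset receives a cofinal map from such a poset. By Lemma 1, her two classes are therefore $\mathrm{Pro}(\mathrm{Cof})$ and $\mathrm{Pro}(\mathrm{TCof})$.

Her trivial fibrations and fibrations are closed under retracts. They lift against these two classes, respectively [D, Lemma 5.2.6]. Her proof of axiom 2-M2 in [D, §5.2] provides the two corresponding factorizations. By the retract argument, these classes are $\mathsf T_s$ and $\mathsf F_s$. Her weak equivalences are then $\mathsf W_s$ by definition.

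Theorem D now follows from Theorems A and C. ∎

An ordinary model category is a closed 2-bmodel 2-category with only identity 2-cells. So Theorem B also shows that Descotte's classes do not form a closed 2-bmodel structure for every $\mathcal K$.
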